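\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{exam}{Example}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\msl}{\mathfrak{sl}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\GT}{\mathrm{GT}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[PBW filtration and permanents]
{PBW filtration and permanents: a short proof of the FFLV theorem in type ${\tt A}_n$}
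\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Fourier and Littelmann found defining relations and a monomial basis
for the PBW graded irreducible representations of $\msl_{n+1}$. We give a short,
self-contained proof of both results. The relations turn out to be permanents with
repeated rows and columns, and the straightening law becomes the statement that the
leading term of a permanent is its diagonal.
\end{abstract}
\maketitle

\section*{Introduction}
Let $\g=\msl_{n+1}(\C)=\n^+\oplus\h\oplus\n^-$, with simple roots $\al_i$,
fundamental weights $\omega_i$ and positive roots
$\al_{i,j}=\al_i+\dots+\al_j$, $1\le i\le j\le n$. For $\al>0$ let $f_\al\in\n^-$
be a root vector of weight $-\al$. Fix a dominant integral weight
$\la=\sum m_i\omega_i$, and let $V(\la)$ be the irreducible module generated by a
highest weight vector $v_\la$ of weight $\la$. The subspaces
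\[
V(\la)_s=\mathrm{span}\{x_1\cdots x_l v_\la:\ x_i\in\n^-,\ l\le s\}
\]
form the PBW filtration. The associated graded space is a cyclic module over the
symmetric algebra $S(\n^-)$, so $\gr V(\la)\simeq S(\n^-)/I(\la)$, where $I(\la)$ is
the annihilator of $v_\la$. Put $\fb=\h\oplus\n^+$. The adjoint action of $\n^+$ on
$\g/\fb\simeq\n^-$ extends to an action on $S(\n^-)$ by derivations, denoted by
$\circ$.

The purpose of this note is to give a short proof of the two main theorems of
Feigin, Fourier and Littelmann \cite{FFL1}. The first describes the relations.

\begin{thmA}
$I(\la)=S(\n^-)\left(\U(\n^+)\circ
\mathrm{span}\{f_\al^{(\la,\al)+1},\ \al>0\}\right)$.
\end{thmA}

The second describes a basis. A \emph{Dyck path} from $\al_a$ to $\al_b$, where
$a\le b$, is a sequence of positive roots that starts at $\al_a$, ends at $\al_b$,
and proceeds by steps $\al_{i,j}\to\al_{i,j+1}$ or $\al_{i,j}\to\al_{i+1,j}$.
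For $a=b$ it consists of a single root. Let $S(\la)$ be the set of tuples
$\bs=(s_\al)_{\al>0}$ of nonnegative integers such that
\[
\sum_{\al\in\bp}s_\al\le m_a+\dots+m_b
\]
for all $a\le b$ and all Dyck paths $\bp$ from $\al_a$ to $\al_b$.
Write $f^\bs=\prod_{\al>0}f_\al^{s_\al}$.

\begin{thmB}
The vectors $f^\bs v_\la$, $\bs\in S(\la)$, are a basis of $\gr V(\la)$.
\end{thmB}

Theorem B yields the bases of $V(\la)$ conjectured by Vinberg, as well as a graded
character formula (Corollary~\ref{character}).

Our proof rests on one observation. Arrange the matrix units $f_{i,j}=f_{\al_{i,j}}$ in an
$n\times n$ array, with zeros for $i>j$. Then every $d\times d$ permanent
formed from the rows and columns $a,\dots,b$ of this array, with repetitions
allowed, lies in $\U(\n^+)\circ f_{a,b}^d$. A monomial supported on a Dyck path is
the diagonal term of such a permanent, and hence its leading term.

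\begin{exam}
Let $\g=\msl_4$ and $\la=\omega_2$. The monomial $f_{1,2}f_{2,3}$ violates the
inequality for the path $(\al_1,\al_{1,2},\al_{1,3},\al_{2,3},\al_3)$. It is
eliminated by the relation
\[
\per\begin{pmatrix} f_{1,2}&f_{1,3}\\ f_{2,2}&f_{2,3}\end{pmatrix}
=f_{1,2}f_{2,3}+f_{1,3}f_{2,2}\in\U(\n^+)\circ f_{1,3}^2 .
\]
\end{exam}

Let us say how this compares with earlier work. The proof in \cite{FFL1} has two
halves, a straightening law and a linear independence argument in tensor products.
Ardila, Bliem and Salazar \cite{ABS} extended Stanley's transfer map \cite{S} to a
bijection between $S(\la)$ and the Gelfand--Tsetlin patterns \cite{GT}, and this
count can replace the second half. The straightening law of \cite{FFL1} followed
by this count is the shortest earlier proof of both theorems that we know. Theorem B
alone can also be obtained without relations, by combining the count with the
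Minkowski property $S(\la)+S(\mu)=S(\la+\mu)$ and the multiplicativity of essential
monomials \cite{FFL2}; see also \cite{M}. That route does not give Theorem A.

What we simplify is the straightening law. In \cite[Section 2]{FFL1} its leading
term is tracked through a sequence of derivations, by a descending induction with
a three-part hypothesis and five cases. Recent papers such as \cite{FE} and
\cite{AE} still invoke this result. We keep the derivations and the monomial
order of \cite{FFL1}, but we evaluate the relation in closed form, so that there is
nothing to track. The Minkowski property is not used. The computation is a form
of classical polarization. Its closest relative known to us is in the work of
Trup\v{c}evi\'c \cite{T} on affine algebras, where a Levi subalgebra acts on a
rectangular block of commuting root vectors. The point here is that, modulo $\fb$,
polarization works on the whole triangle of roots and requires only $\n^+$.
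We claim no novelty for Section~\ref{li}. It proves the one direction of the
count that is needed, so that the note depends only on basic highest weight theory.

The note is organized as follows. Section~\ref{defs} fixes the notation.
In Section~\ref{span} we construct the permanents and deduce the spanning property.
In Section~\ref{li} we show that $\sharp S(\la)\le\dim V(\la)$.
Section~\ref{end} combines the two statements.

\section{Definitions}\label{defs}
Let $E_{p,q}$ be the matrix units of size $n+1$, and let $\n^+$ consist of the
strictly upper triangular matrices. We identify $\n^-$ with the space of all
matrices modulo the upper triangular ones. For all $1\le i,j\le n$ put
\[
f_{i,j}=\text{the class of }E_{j+1,i}.
\]
Thus $f_{i,j}=0$ for $i>j$. For $i\le j$ we take $f_{\al_{i,j}}=f_{i,j}$, since
neither theorem depends on the scaling of the root vectors, and we write
$s_{i,j}=s_{\al_{i,j}}$. For $e\in\n^+$ and any $i,j$, the element $e\circ f_{i,j}$
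is the class of $[e,E_{j+1,i}]$.

Denote by $J(\la)$ the ideal on the right-hand side of Theorem A.

\begin{lem}\label{inclusion}
$J(\la)\subseteq I(\la)$.
\end{lem}
\begin{proof}
For $y\in\fb$, $x\in\n^-$ and $u\in V(\la)_{s-1}$ we have $yxu=xyu+[y,x]u$.
By induction on $s$, this shows that $\fb$ preserves each $V(\la)_s$. For
$e\in\n^+$ the same identity then gives $exu\equiv xeu+(e\circ x)u$ modulo
$V(\la)_{s-1}$. Since $ev_\la=0$, we get $e(Pv_\la)=(e\circ P)v_\la$ in
$\gr V(\la)$ for all $P\in S(\n^-)$. So $I(\la)$ is stable under $\n^+$. It contains
each $f_\al^{(\la,\al)+1}$ by $\msl_2$-theory.
\end{proof}

We order doubly indexed variables by setting $x_{i,j}\succ x_{k,l}$ if $i>k$, or
if $i=k$ and $j>l$. Monomials are compared first by degree and then
lexicographically. This order is compatible with multiplication. We use it in
particular for the variables $f_{i,j}$, $i\le j$, of $S(\n^-)$.

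\begin{lem}\label{diagonal}
Let $i_1\le\dots\le i_d$ and $j_1\le\dots\le j_d$. Then for every permutation
$\sigma\in\mathfrak S_d$
\[
x_{i_1,j_{\sigma(1)}}\cdots x_{i_d,j_{\sigma(d)}}\preceq
x_{i_1,j_1}\cdots x_{i_d,j_d}.
\]
\end{lem}
\begin{proof}
No variable on either side is larger than $x_{i_d,j_d}$. If this variable is absent
from the left side, the inequality is strict. Otherwise cancel it once from both
sides and use induction on $d$.
\end{proof}

\section{The spanning property}\label{span}
For sequences $\bi=(i_1,\dots,i_d)$ and $\bj=(j_1,\dots,j_d)$ in $\{1,\dots,n\}$,
possibly with repetitions, define
\[
\per(\bi\,|\,\bj)=\sum_{\sigma\in\mathfrak S_d}
f_{i_1,j_{\sigma(1)}}\cdots f_{i_d,j_{\sigma(d)}}\in S(\n^-).
\]
This element does not change if the entries of $\bi$, or those of $\bj$, are permuted.

\begin{prop}\label{permanent}
If all entries of $\bi$ and $\bj$ lie in $\{a,\dots,b\}$, then
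$\per(\bi\,|\,\bj)\in\U(\n^+)\circ f_{a,b}^{\,d}$.
\end{prop}
\begin{proof}
Let $a<i\le b$ and $a\le j<b$, so that $E_{a,i}$ and $E_{j+1,b+1}$ belong to $\n^+$.
For $p,q\in\{a,\dots,b\}$ we have
\begin{align*}
[E_{a,i},E_{q+1,p}]&=-\delta_{p,a}E_{q+1,i}+\delta_{i,q+1}E_{a,p},\\
[E_{j+1,b+1},E_{q+1,p}]&=\delta_{q,b}E_{j+1,p}-\delta_{p,j+1}E_{q+1,b+1}.
\end{align*}
The last term in each line is upper triangular, because $a\le p$ and $q\le b$. Hence
\[
E_{a,i}\circ f_{p,q}=-\delta_{p,a}f_{i,q},\qquad
E_{j+1,b+1}\circ f_{p,q}=\delta_{q,b}f_{p,j}.
\]
Suppose that $a$ occurs $r\ge1$ times in $\bi$. By the Leibniz rule and the symmetry
of the permanent,
\[
E_{a,i}\circ\per(\bi\,|\,\bj)=-r\per(\bi'\,|\,\bj),
\]
where $\bi'$ is obtained from $\bi$ by changing one entry $a$ to $i$. In the same
way, up to a nonzero factor, $E_{j+1,b+1}$ changes one entry $b$ of $\bj$ to $j$.
Starting from $\per(a,\dots,a\,|\,b,\dots,b)=d!\,f_{a,b}^{\,d}$ and changing one
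entry at a time, we reach every pair $(\bi,\bj)$.
\end{proof}

\begin{thm}\label{spanning}
The monomials $f^\bs$, $\bs\in S(\la)$, span $S(\n^-)/J(\la)$.
\end{thm}
\begin{proof}
Let $\bs\notin S(\la)$. Then some Dyck path, say from $\al_a$ to $\al_b$, carries at
least $d=m_a+\dots+m_b+1=(\la,\al_{a,b})+1$ factors of $f^\bs$, counted with
multiplicity. Choose $d$ of them and list them in the order of the path. This gives
a divisor $M=f_{i_1,j_1}\cdots f_{i_d,j_d}$ of $f^\bs$ with
\[
a\le i_1\le\dots\le i_d\le b,\qquad a\le j_1\le\dots\le j_d\le b.
\]
By Proposition~\ref{permanent}, $\per(\bi\,|\,\bj)\in J(\la)$. By
Lemma~\ref{diagonal}, each summand of this permanent is either zero or a monomial
$\preceq M$. The summand for $\sigma=\mathrm{id}$ is $M$, so
\[
\per(\bi\,|\,\bj)=cM+(\text{smaller monomials}),\qquad c\ge1.
\]
Multiplying by $f^\bs/M$, we see that $f^\bs$ is congruent modulo $J(\la)$ to a
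linear combination of smaller monomials. Only finitely many monomials are smaller
than a given one, so the theorem follows by induction.
\end{proof}

\section{The linear independence}\label{li}
Given Theorem~\ref{spanning}, linear independence amounts to the inequality
$\sharp S(\la)\le\dim V(\la)$. Put $\la_i=m_i+\dots+m_n$ and $\la_{n+1}=0$.
Let $\GT(\la)$ be the set of \emph{Gelfand--Tsetlin patterns}, that is, of integer
arrays $(g_{i,j})$, $1\le i\le j+1\le n+1$, such that
\[
g_{i,i-1}=\la_i\quad(1\le i\le n+1),\qquad
g_{i,j-1}\ge g_{i,j}\ge g_{i+1,j}\quad(1\le i\le j\le n).
\]
The map in the next proof is the inverse transfer map of \cite{S}, \cite{ABS}.

\begin{prop}\label{transfer}
$\sharp S(\la)\le\sharp\GT(\la)$.
\end{prop}
\begin{proof}
Given $\bs\in S(\la)$, set $g_{i,i-1}=\la_i$ and define, by recursion on $i+j$,
\[
g_{i,j}=\min(g_{i,j-1},\,g_{i-1,j})-s_{i,j}\qquad(1\le i\le j\le n),
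\]
where $g_{i-1,j}$ is omitted if $i=1$. The array $g$ determines $\bs$, so it suffices
to show that $g\in\GT(\la)$. All the required inequalities follow from $s_{i,j}\ge0$,
except for $g_{b,b}\ge g_{b+1,b}=\la_{b+1}$, $1\le b\le n$. To check this one, start at
$(b,b)$ and keep moving to a position where the minimum is attained, until a position
$(a,a-1)$ is reached. The positions visited before that, read backwards, form a Dyck
path $\bp$ from $\al_a$ to $\al_b$. Therefore
\[
g_{b,b}=\la_a-\sum_{\al\in\bp}s_\al\ge\la_a-(m_a+\dots+m_b)=\la_{b+1}.\qedhere
\]
\end{proof}

It is classical that $\sharp\GT(\la)=\dim V(\la)$ \cite{GT}. We need only the easy
inequality, and we recall its standard proof (compare \cite[Chapter 14]{MS}).

\begin{lem}\label{patterns}
$\sharp\GT(\la)\le\dim V(\la)$.
\end{lem}
\begin{proof}
The rows $\mu^h=(g_{i,i+h-1})_{1\le i\le n+1-h}$, $0\le h\le n$, of a pattern are
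interlacing partitions. Put $\mu^{n+1}=\emptyset$ and write $n+1-h$ in the boxes of
$\mu^h/\mu^{h+1}$. This encodes the pattern by a semistandard tableau $T$ with
entries in $\{1,\dots,n+1\}$ and with $m_k$ columns of height $k$.
For $X=(x_{i,j})\in GL_{n+1}$ let $\Delta_T(X)$ be the product, over the columns
$t_1<\dots<t_k$ of $T$, of the minors $\det(x_{t_p,q})_{1\le p,q\le k}$.

Realize $V(\la)$ as the $GL_{n+1}$-submodule of
$\bigotimes_k(\Lambda^k\C^{n+1})^{\otimes m_k}$ generated by
$v_\la=\bigotimes_k(e_1\wedge\dots\wedge e_k)^{\otimes m_k}$, where $(e_i)$ is the
standard basis. Then $\Delta_T(X)$ is a coordinate of the vector $Xv_\la\in V(\la)$.
Hence the $\Delta_T$ span a space of dimension at most $\dim V(\la)$.
By Lemma~\ref{diagonal}, the exponent of $x_{t,q}$ in the leading monomial of
$\Delta_T$ is the number of entries $t$ in row $q$ of $T$. These numbers
determine $T$. So the $\Delta_T$ have distinct leading monomials and are linearly
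independent.
\end{proof}

\section{Proof of Theorems A and B and applications}\label{end}
\begin{proof}[Proof of Theorems A and B]
We have
\[
\sharp S(\la)\ \ge\ \dim S(\n^-)/J(\la)\ \ge\ \dim S(\n^-)/I(\la)
\ =\ \dim V(\la)\ \ge\ \sharp S(\la).
\]
The first inequality is Theorem~\ref{spanning}, the second is Lemma~\ref{inclusion},
and the third combines Proposition~\ref{transfer} with Lemma~\ref{patterns}.
So equality holds throughout. It follows that $J(\la)=I(\la)$, and that the spanning
set of Theorem~\ref{spanning} is a basis of $S(\n^-)/I(\la)\simeq\gr V(\la)$.
\end{proof}

We recover the following consequences, stated in \cite{FFL1}. Put
$\wt(\bs)=\sum s_\al\al$ and $\deg\bs=\sum s_\al$.

\begin{cor}\label{character}
For each $\bs\in S(\la)$, regard $f^\bs$ as an element of $\U(\n^-)$ by ordering its
factors in any way. Then the vectors $f^\bs v_\la$ are a basis of $V(\la)$. In
particular $\dim V(\la)=\sharp S(\la)$. The graded character of $\gr V(\la)$ is
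\[
\sum_{\bs\in S(\la)}e^{\la-\wt(\bs)}q^{\deg\bs}.
\]
\end{cor}
\begin{proof}
The vector $f^\bs v_\la$ has weight $\la-\wt(\bs)$. By Theorem B, the vectors with
$\deg\bs=s$ project to a basis of $V(\la)_s/V(\la)_{s-1}$, whichever orders are chosen.
\end{proof}

The proof also gives the relations in closed form. For Gr\"obner bases in $\U(\g)$
written as iterated commutators, see \cite{FE}.

\begin{cor}
The permanents $\per(\bi\,|\,\bj)$, where $1\le a\le b\le n$ and $\bi,\bj$ are weakly
increasing sequences of length $m_a+\dots+m_b+1$ in $\{a,\dots,b\}$ with $i_p\le j_p$
for all $p$, form a Gr\"obner basis of $I(\la)$.
\end{cor}
\begin{proof}
They lie in $I(\la)$. By the proof of Theorem~\ref{spanning}, the ideal generated by
their leading monomials contains every $f^\bs$ with $\bs\notin S(\la)$. Its
codimension is thus at most $\sharp S(\la)=\dim S(\n^-)/I(\la)$, so it is the whole
initial ideal of $I(\la)$.
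\end{proof}

\end{document}
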